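\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\SB}{\mathbf{SB}}
\newcommand{\XX}{\mathfrak{X}}

\begin{document}

\title{A Short Proof of Genericity for Operator Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beanland and Causey showed that many classical operator ideals, among them the weakly compact, strictly singular and Banach-Saks operators, are Bossard generic and coanalytic complete in the standard Borel space of operators between separable Banach spaces. We give a short proof which uses no transfinite induction, no ordinal ranks and no theorems on infinite direct sums. Its only geometric step is one application of K\"onig's lemma to the formal identity from an $\ell_1$ tree space to a $c_0$ tree space. We also give direct proofs of their two companion results, on $\Pi^1_2$-hardness and on strong boundedness.
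\end{abstract}

\maketitle

\section{Introduction}

J. Bourgain \cite{Bou} proved that a separable Banach space which contains every separable reflexive space contains every separable Banach space. B. Bossard \cite{Bos} extended this from a single space to an analytic family of spaces, and S. Argyros and P. Dodos \cite{AD} named the classes with this property generic. K. Beanland and R. M. Causey \cite{BC} carried the notion over to operators. Their main theorem \cite[Theorem 5.6]{BC} establishes the genericity, and addresses the complexity, of eight families of classes of operators. The purpose of this paper is to give a simpler proof of that theorem.

The argument in \cite{BC} uses the formal identity from an $\ell_1$ tree space to an $\ell_2$ tree space. A transfinite induction on the order of a well-founded tree shows that the first space has the Schur property and the second has the Banach-Saks property. This induction, which also appears in the work of B. M. Braga \cite{Bra}, depends on the stability of the two properties under infinite direct sums. For the Banach-Saks property, that stability is a theorem of J. R. Partington \cite{Par}. Genericity is then deduced from a coanalytic rank on operators, the boundedness theorem for such ranks, and the analyticity of isomorphic saturations.

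We keep the domain and replace the range by the $c_0$ tree space. Given a bounded sequence in the domain, consider the nodes above which it retains norm at least $\ee$. These form a tree with finite levels, which is finite when the ambient tree is well-founded. Away from this finite set the norm of the range is a supremum, and the Banach-Saks property and complete continuity of the operator each follow in a few lines. Genericity then needs only the fact that the set of well-founded trees is not analytic.

Several ingredients are not ours. Both tree spaces are standard \cite{AD,Bos,Bra}, and so is the use of a Borel family indexed by trees, which is Bossard's method; see \cite{BD} for its use with strictly singular operators. The idea that a bounded sequence in a tree space can retain norm along only finitely many branches is familiar from the James tree space \cite{LS}. Our contribution is the pairing of these two norms together with Lemma \ref{konig}, which replaces the induction and the results it depends on.

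In section 2 we define the classes of operators and show that they all contain one small ideal. In section 3 we state the results and prove the main theorem. The last two sections, which are not needed for that proof, treat the companion results \cite[Theorems 5.7 and 5.8]{BC}. Section 4 also shows that one complexity assertion in \cite[Theorem 5.6]{BC} has to be amended, as already follows from later work of Causey \cite{Cau}.

\section{Basic Definitions and Operator Ideals}

Banach spaces are real, and $A:X\to Y$ always denotes a bounded linear operator. We say $B$ \emph{factors through a restriction} of $A$ if $B=DA_0C$ for some operators $C,D$, where $A_0:X_0\to Y_0$ is a restriction of $A$ to closed subspaces. We say $A$ \emph{preserves} $E$ if it is an isomorphic embedding on a subspace isomorphic to $E$. If $A$ preserves $C(2^\nn)$, then it preserves every separable space, and so every operator between separable spaces factors through a restriction of $A$.

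For a countable set $\Lambda$, the finite sequences (\emph{nodes}) in $\Lambda^{<\nn}$ are ordered by extension $\preceq$. We write $|s|$ for the length of $s$ and $s|_n$ for its initial segment of length $n$. A \emph{tree} is a downward closed set of nodes, and it is \emph{well-founded} if it has no infinite branch. An \emph{antichain} is a set of pairwise incomparable nodes, and a \emph{segment} is a set $\{u:s\preceq u\preceq t\}$.

Throughout, $0<\xi<\omega_1$ and $\sss_\xi$ is the Schreier family of order $\xi$ \cite{AA}. We use three standard properties: $\sss_\xi$ is closed under subsets, it contains $\sss_1=\{F:|F|\leqslant\min F\}$, and no infinite set has all its finite subsets in $\sss_\xi$. A bounded sequence $(x_n)$ is an \emph{$\ell_1^\xi$ spreading model} if, for some $\delta>0$, we have $\|\sum_{n\in F}a_nx_n\|\geqslant\delta\sum_{n\in F}|a_n|$ for all $F\in\sss_\xi$ and all scalars. The basis of the Schreier space of order $\xi$ is a weakly null example.

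\subsection{Weakly compact and Asplund operators}
These ideals are denoted by $\mathfrak W$ and $\mathfrak D$. We use the universal operators of Lindenstrauss and Pe\l czy\'nski \cite{LP} and of Stegall \cite{Ste} in the following form. Here $(\chi_i)$ enumerates the indicator functions of the dyadic subintervals of $[0,1)$.

\begin{fact}\label{universal}
$A\notin\mathfrak W$ if and only if some bounded sequence $(x_i)$ satisfies $\|\sum a_iAx_i\|\geqslant\sup_k|\sum_{i\leqslant k}a_i|$ for all $a\in c_{00}$. Likewise, $A\notin\mathfrak D$ if and only if some bounded sequence satisfies $\|\sum a_iAx_i\|\geqslant\|\sum a_i\chi_i\|_\infty$ for all $a\in c_{00}$.
\end{fact}

\subsection{Strictly singular operators and Schreier subclasses}
The class $\mathfrak SE$ consists of the operators which do not preserve $E$, and $\mathfrak S$ of those which preserve no infinite dimensional space. The next three classes come from \cite{ADST,BF1}; in the last, $E$ has a fixed $1$-spreading basis $(g_i)$. An operator \emph{fails} to belong to the class named on the left when there are $\ee>0$ and a normalized basic sequence $(x_n)$ such that, for all $\{n_1<\dots<n_l\}\in\sss_\xi$ and all scalars,
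\begin{align*}
\sss_\xi\text{-}\mathfrak W:&\qquad \textstyle\|\sum a_iAx_{n_i}\|\geqslant\ee\max_j|\sum_{i\geqslant j}a_i|,\\
\sss_\xi\text{-}\mathfrak S:&\qquad \textstyle\|\sum a_iAx_{n_i}\|\geqslant\ee\|\sum a_ix_{n_i}\|,\\
\sss_\xi\text{-}\mathfrak SE:&\qquad \textstyle\|\sum a_iAx_{n_i}\|\geqslant\ee\|\sum a_ig_i\|\geqslant\ee^2\|\sum a_ix_{n_i}\|.
\end{align*}

\subsection{Banach-Saks and completely continuous operators}
We write $A\in\mathfrak{BS}$ if every bounded sequence has a subsequence whose images have norm convergent Ces\`aro means. The $\xi$-Banach-Saks ideal $\mathfrak{BS}^\xi$ equals $\sss_\xi$-$\mathfrak W$ by \cite{BC2}, and as in \cite{BC} we treat the two as one class. The $\xi$-weak Banach-Saks ideal $\mathfrak{wBS}^\xi$ consists of the operators which send no weakly null sequence to an $\ell_1^\xi$ spreading model. (This agrees with the definition by repeated averages, by \cite{AMT}.)

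We write $A\in\mathfrak V$ if $A$ sends weakly null sequences to norm null sequences. Finally, $A\in\mathfrak{DP}$ if $y_n^*(Ax_n)\to0$ whenever $(x_n)\subset X$ and $(y^*_n)\subset Y^*$ are weakly null.

\begin{lemma}\label{small}
Every class defined above, with $E$ infinite dimensional, contains $\mathfrak{BS}\cap\mathfrak V$.
\end{lemma}

\begin{proof}
The inclusions $\mathfrak{BS}\subset\mathfrak W\subset\mathfrak D$ are classical. The inclusions $\mathfrak V\subset\mathfrak{DP}\cap\mathfrak{wBS}^\xi$, $\mathfrak S\subset\mathfrak SE$ and $\sss_\xi\text{-}\mathfrak S\subset\mathfrak S\cap\sss_\xi\text{-}\mathfrak SE$ follow from the definitions. Since $\sss_1\subset\sss_\xi$, it remains to show that each $A\in\mathfrak{BS}\cap\mathfrak V$ lies in $\sss_1$-$\mathfrak W$ and in $\sss_1$-$\mathfrak S$.

Let $(x_n)$ be normalized and basic. By Rosenthal's theorem \cite{Ros}, it has a subsequence $(x_{n_i})$ which is weakly Cauchy or equivalent to the $\ell_1$ basis. We may also assume that the Ces\`aro means of $(Ax_{n_i})$ converge. Then
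$$u_k=\frac1k\sum_{i=2k+1}^{3k}x_{n_i}-\frac1k\sum_{i=3k+1}^{4k}x_{n_i}$$
satisfies $Au_k\to0$. Its indices form a set in $\sss_1$, and its coefficients have $\max_j|\sum_{i\geqslant j}a_i|=1$. Hence $A\in\sss_1$-$\mathfrak W$. In the $\ell_1$ case, $\inf\|u_k\|>0$. In the weakly Cauchy case, the vectors $x_{n_k}-x_{n_{k+1}}$ are bounded away from zero, while their images tend to zero. Hence $A\in\sss_1$-$\mathfrak S$.
\end{proof}

\section{The Standard Borel Space $\mathcal L$ and Genericity}

Let $\SB$ be the set of closed subspaces of $C(2^\nn)$ with the Effros-Borel structure. Fix Borel maps $d_n:\SB\to C(2^\nn)$ such that $(d_n(X))_n$ is a dense sequence in $X$. Following \cite{BF2}, an operator between $X,Y\in\SB$ is coded by the triple $(X,Y,(Ad_n(X))_n)$. The codes form a standard Borel space $\mathcal L$, and we identify each class of operators with its set of codes. The next definition is from \cite{BC}.

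\begin{definition}
A set $\mathcal C\subset\mathcal L$ is \emph{Bossard generic} if every analytic $\mathcal A\subset\mathcal L$ containing an isomorphic copy of each member of $\mathcal C$ has a member $A$ such that all operators in $\mathcal L$ factor through restrictions of $A$. Here an isomorphic copy of $B$ is an operator $jBi$, with $i,j$ surjective isomorphisms. The set $\mathcal C$ is \emph{strongly bounded} if for each analytic $\mathcal A\subset\mathcal C$, all members of $\mathcal A$ factor through restrictions of a single member of $\mathcal C$.
\end{definition}

The main theorem and its two companions are as follows.

\begin{theorem}\label{main}
Each of the following classes is Bossard generic and $\Pi^1_1$-hard in $\mathcal L$, and the classes \emph{(1)--(7)} are $\Pi^1_1$-complete:
\begin{enumerate}
\item $\mathfrak W$;
\item $\mathfrak D$;
\item $\mathfrak S$;
\item $\mathfrak SE$, for $E$ separable and infinite dimensional;
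\item $\mathfrak{BS}^\xi=\sss_\xi$-$\mathfrak W$;
\item $\sss_\xi$-$\mathfrak SE$, for $E$ with a $1$-spreading basis;
\item $\sss_\xi$-$\mathfrak S$;
\item $\mathfrak{wBS}^\xi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{second}
The ideals $\mathfrak V$, $\mathfrak{DP}$ and $\mathfrak{wBS}^\xi$ are Bossard generic and $\Pi^1_2$-hard in $\mathcal L$.
\end{theorem}

\begin{theorem}\label{bounded}
The ideals $\mathfrak W$ and $\mathfrak D$ are strongly bounded.
\end{theorem}

\begin{remark}
Theorem \ref{main} departs from the wording of \cite[Theorem 5.6]{BC} in two places, and both changes are forced. First, $\mathfrak{wBS}^\xi$ is listed there as $\Pi^1_1$-complete, but by Theorem \ref{second} it is not coanalytic. Causey \cite{Cau}, who denotes this ideal by $\mathfrak G_{\omega_1,\xi}$, showed that it is $\Pi^1_2$-complete. Second, for nonseparable $E$ the class $\mathfrak SE$ is all of $\mathcal L$, which is generic but Borel.
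\end{remark}

\subsection{Basic Descriptive Set Theory}
Our reference is \cite{Kec}. The trees on $\Lambda$ form a closed subset $Tr(\Lambda)$ of $2^{\Lambda^{<\nn}}$. The set $WF\subset Tr(\nn)$ of well-founded trees is $\Pi^1_1$-complete, and therefore not analytic. We need two routine facts about the coding.

\begin{lemma}\label{coding}
\begin{enumerate}[(i)]
\item The set of pairs $(A,x)\in\mathcal L\times C(2^\nn)$ with $x$ in the domain of $A$ is Borel, and $(A,x)\mapsto Ax$ is Borel on this set.
\item Fix $U:X\to Y$ in $\mathcal L$ and $(e_t)_{t\in\Lambda^{<\nn}}\subset X$. Let $X^T$ be the closed span of $\{e_t:t\in T\}$, and let $U_T:X^T\to Y$ be the restriction of $U$. Then $T\mapsto U_T$ is a Borel map from $Tr(\Lambda)$ to $\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $x\in X$ if and only if $\inf_n\|x-d_n(X)\|=0$. In that case $Ax=\lim_kAd_{n_k}(X)$, where $n_k$ is the least $n$ with $\|x-d_n(X)\|<1/k$.

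(ii) The space $X^T$ meets a given open set if and only if some rational combination of $\{e_t:t\in T\}$ lies in that set. So $T\mapsto X^T$ is Borel, and hence so is each map $T\mapsto Ud_n(X^T)$.
\end{proof}

\subsection{An operator between tree spaces}
Fix a normalized Schauder basis $(z_n)_{n\geqslant0}$ of $C(2^\nn)$, with basis constant $b$. For $x\in c_{00}(\nn^{<\nn})$ and a node $w$, put
$$p_w(x)=\sup_{w\preceq s\preceq t}\Bigl\|\sum_{s\preceq u\preceq t}x(u)z_{|u|}\Bigr\|,\qquad \|x\|_0=p_\varnothing(x),\qquad \|x\|_1=\sup_{W\text{ antichain}}\ \sum_{w\in W}p_w(x).$$
Then $|x(t)|\leqslant\|x\|_0\leqslant\|x\|_1\leqslant\sum_u|x(u)|$. Let $\XX_0$ and $\XX_1$ be the two completions, regarded as members of $\SB$, and let $(e_t)$ be the unit vectors. Let $J:\XX_1\to\XX_0$ be the formal identity, and define $J_T:\XX_1^T\to\XX_0$ as in Lemma \ref{coding}. The coordinates and the seminorms $p_w$ extend continuously to $\XX_1$, and
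\begin{equation}\label{antichain}
\sum_{w\in W}p_w(x)\leqslant\|x\|_1\qquad\text{for every $x\in\XX_1$ and every antichain $W$.}
\end{equation}
An antichain meets an infinite branch $\beta$ at most once. So for $x\in c_{00}(\nn^{<\nn})$ supported on $\beta$,
\begin{equation}\label{branch}
\Bigl\|\sum_nx(\beta|_n)z_n\Bigr\|\leqslant\|x\|_0=\|x\|_1\leqslant2b\Bigl\|\sum_nx(\beta|_n)z_n\Bigr\|.
\end{equation}
In particular, $J_T$ preserves $C(2^\nn)$ when $T$ is not well-founded. The next lemma is the only place where well-foundedness enters the geometry.

\begin{lemma}\label{konig}
Let $T\in WF$, let $(x_n)$ lie in the unit ball of $\XX_1^T$, and let $\ee>0$. There are a finite rank operator $P$ on $\XX_1$, an antichain $W$ and a subsequence $(x_{n_k})$ such that
\begin{enumerate}[(a)]
\item $\|J(x-Px)\|_0=\sup_{w\in W}p_w(x)$ for all $x\in\XX_1$;
\item for each $w\in W$, there is at most one $k$ with $p_w(x_{n_k})\geqslant\ee$.
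\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mu(t)=\lim_np_t(x_n)$ exists for every node $t$. Let $F=\{t:\mu(t)\geqslant\ee\}$. Since $p_s\geqslant p_t$ for $s\preceq t$, and $p_t$ vanishes on $\XX_1^T$ for $t\notin T$, the set $F$ is a subtree of $T$. By \eqref{antichain}, it has at most $1/\ee$ nodes of each length. By K\"onig's lemma, $F$ is finite.

Let $Px=\sum_{t\in F}x(t)e_t$, and let $W$ be the set of minimal nodes outside $F$. The part of a segment outside $F$ is empty or is a segment above some $w\in W$, and every segment above some $w\in W$ misses $F$. This gives (a) for finitely supported $x$, and hence for all $x$.

For (b), suppose $n_1<\dots<n_k$ have been chosen. By \eqref{antichain}, only finitely many $w\in W$ satisfy $p_w(x_{n_i})\geqslant\ee$ for some $i\leqslant k$. Each of them has $\mu(w)<\ee$, so we can choose $n_{k+1}>n_k$ with $p_w(x_{n_{k+1}})<\ee$ for all of them.
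\end{proof}

\begin{proposition}\label{wf}
If $T\in WF$, then $J_T\in\mathfrak{BS}\cap\mathfrak V$.
\end{proposition}

\begin{proof}
Let $(x_n)$ lie in the unit ball of $\XX_1^T$ and let $\ee>0$. Pass to a subsequence, still called $(x_n)$, which satisfies Lemma \ref{konig} and for which $Px_n$ converges to some $v$. By (b), the means $\sigma_k=\frac1k\sum_{n\leqslant k}x_n$ satisfy $p_w(\sigma_k)\leqslant\ee+1/k$ for all $w\in W$. By (a),
$$\limsup_k\|J\sigma_k-Jv\|_0\leqslant\ee.$$
This estimate holds for all further subsequences and is unaffected by changing finitely many terms. Diagonalizing over $\ee=1,\frac12,\frac13,\dots$ gives a subsequence whose images have Cauchy Ces\`aro means. Thus $J_T\in\mathfrak{BS}$.

Now suppose that $(x_n)$ is also weakly null and that $\|Jx_n\|_0>2\ee$ for all $n$. Pass to the subsequence given by Lemma \ref{konig}. Since $Px_n\to0$, after discarding finitely many terms we find by (a) nodes $w_n\in W$ with $p_{w_n}(x_n)>\ee$. By (b), they are distinct. The Hahn-Banach theorem gives functionals $f_n$ with $|f_n|\leqslant p_{w_n}$ and $f_n(x_n)>\ee$. By \eqref{antichain}, $Rx=(f_n(x))_n$ defines an operator from $\XX_1$ to $\ell_1$. Then $(Rx_n)$ is weakly null and $\|Rx_n\|>\ee$, which contradicts the Schur property of $\ell_1$. Thus $J_T\in\mathfrak V$.
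\end{proof}

\subsection{Bossard-genericity and $\Pi^1_1$-completeness}
We prove genericity in a stronger form.

\begin{proposition}\label{generic}
Let $\mathcal A\subset\mathcal L$ be analytic. Suppose that for each $T\in WF$, the operator $J_T$ factors through a restriction of a member of $\mathcal A$. Then some member of $\mathcal A$ preserves $C(2^\nn)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of $T\in Tr(\nn)$ for which there are $A\in\mathcal A$, $K\in\nn$ and vectors $(x_t)_{t\in\nn^{<\nn}}$ in the domain of $A$ such that
$$\Bigl\|\sum a(t)x_t\Bigr\|\leqslant K\|a\|_1\quad\text{and}\quad\|a\|_0\leqslant K\Bigl\|\sum a(t)Ax_t\Bigr\|\qquad\text{for all rational }a\in c_{00}(T).$$
By Lemma \ref{coding}(i), $\Sigma$ is analytic. It contains $WF$: if $J_T=DA_0C$, take $x_t=Ce_t$ for $t\in T$ and $x_t=0$ otherwise. Since $WF$ is not analytic, some $T\in\Sigma$ has an infinite branch $\beta$. For the corresponding $A$ and $(x_t)$, \eqref{branch} shows that $(x_{\beta|_n})$ and $(Ax_{\beta|_n})$ are both equivalent to $(z_n)$.
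\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak J$ be one of the listed classes. By Lemma \ref{small} and Proposition \ref{wf}, $J_T\in\mathfrak J$ for all $T\in WF$. So $\mathfrak J$ is Bossard generic by Proposition \ref{generic}. The same argument applies to $\mathfrak V$ and $\mathfrak{DP}$.

If $T\notin WF$, then $J_T$ preserves every separable space, and so $J_T\notin\mathfrak J$. Indeed, use a copy of $E$ in cases (4) and (6), of the Schreier space in case (8), and of $\ell_1$ in the other cases. In case (6) the copy of $(g_i)$ must be normalized. To arrange this, pass to a subsequence whose norms converge quickly and apply the principle of small perturbations. By Lemma \ref{coding}(ii), $T\mapsto J_T$ is a Borel reduction of $WF$ to $\mathfrak J$, so $\mathfrak J$ is $\Pi^1_1$-hard.

In cases (1)--(7), $A\notin\mathfrak J$ if and only if there are a constant $K\in\nn$ and a sequence $(x_i)$ in the domain of $A$ satisfying countably many norm inequalities with rational coefficients. For (1) and (2) this is Fact \ref{universal}, and for (5)--(7) it is the definition. For (3), require that $(x_i)$ be normalized and $K$-basic, with $\|\sum a_ix_i\|\leqslant K\|\sum a_iAx_i\|$. For (4), fix a dense sequence $(h_i)$ in $E$ and require
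$$K^{-1}\Bigl\|\sum a_ix_i\Bigr\|\leqslant\Bigl\|\sum a_ih_i\Bigr\|\leqslant K\Bigl\|\sum a_iAx_i\Bigr\|.$$
By Lemma \ref{coding}(i), these conditions are Borel in $(A,(x_i))$. Hence $\mathcal L\setminus\mathfrak J$ is analytic.
\end{proof}

Taking $\mathcal A$ to be a singleton in Proposition \ref{generic} shows that all these classes are also generic in the sense of Bourgain \cite[Section 2]{BC}.

\section{Ideals Defined by Weakly Null Sequences}

In \cite{BC}, the $\Pi^1_2$-hardness of $\mathfrak V$ and $\mathfrak{DP}$ is deduced from a theorem of O. Kurka \cite{Kur}, whose proof combines Tsirelson type spaces with tree spaces. We borrow Kurka's idea of letting a compact family of subsets of $\nn$ decide which sequences of blocks are admissible. For operators, explicit norms of Schreier type suffice.

\begin{proof}[Proof of Theorem \ref{second}]
Genericity was proved above. For hardness, it is enough to reduce an arbitrary $\Pi^1_2$ set $Q\subset2^\nn$. Let $\Lambda=\{0,1\}^2$, so that $\Lambda^\nn=2^\nn\times2^\nn$. Choose an analytic set $B\subset\Lambda^\nn$ such that $\alpha\in Q$ if and only if $(\alpha,\beta)\in B$ for all $\beta$.

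The space $[\nn]\subset2^\nn$ of infinite subsets of $\nn$ is homeomorphic to $\nn^\nn$, so $B$ is the projection of a closed subset of $\Lambda^\nn\times[\nn]$. Take the closure of this set in $\Lambda^\nn\times2^\nn$, close it under subsets in the second coordinate, and add all pairs $(\sigma,\varnothing)$. The result is a compact set $C$, and
$$\sigma\in B\iff(\sigma,M)\in C\text{ for some infinite }M.$$

Let $D$ be the set of nonempty nodes of $\Lambda^{<\nn}$. Let $\mathcal H$ be the family of finite chains $H\subset D$ with $\{|s|:s\in H\}\in\sss_\xi$. Let $\mathcal G$ be the family of sets $G\subset D$ for which there is a \emph{witness} $(\sigma,M)\in C$ such that
\begin{enumerate}[(i)]
\item $s|_m=\sigma|_m$ whenever $s\in G$, $m\in M$ and $m\leqslant|s|$;
\item $\{s\in G:k\leqslant|s|\leqslant l\}\in\mathcal H$ whenever $M\cap(k,l]=\varnothing$.
\end{enumerate}
These conditions are closed in $(G,\sigma,M)$, so $\mathcal G$ is compact in $2^D$. It is closed under subsets, and taking $M=\varnothing$ shows that it contains $\mathcal H$.

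Let $X_{\mathcal G}$ be the completion of $c_{00}(D)$ under the norm $\sup_{G\in\mathcal G}\sum_{s\in G}|x(s)|$, and define $X_{\mathcal H}$ likewise. Let $U:X_{\mathcal G}\to X_{\mathcal H}$ be the formal identity. Put $T_\alpha=\{(\alpha,\beta)|_n:\beta\in2^\nn,\ n\geqslant0\}$ and $U_\alpha=U_{T_\alpha}$, with $e_\varnothing=0$. By Lemma \ref{coding}(ii), $\alpha\mapsto U_\alpha$ is Borel. Since $\mathfrak V\subset\mathfrak{DP}\cap\mathfrak{wBS}^\xi$, the next two claims finish the proof.

\emph{If $\alpha\in Q$, then $U_\alpha\in\mathfrak V$.} Suppose that $(x_n)$ is weakly null in the domain of $U_\alpha$ and $\|Ux_n\|>2\ee$ for all $n$. Each level of $D$ is finite and $x_n\to0$ coordinatewise. So for large $n$ there are chains $H_n\in\mathcal H$, contained in $T_\alpha$, such that $\sum_{s\in H_n}|x_n(s)|>\ee$ and the lengths of their least nodes tend to infinity. Along a subsequence, these least nodes converge to some $\sigma=(\alpha,\beta)$, which belongs to $B$. Take an infinite $M$ with $(\sigma,M)\in C$. Passing to a further subsequence, we find $m_1<m_2<\dots$ in $M$ such that
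$$m_n\leqslant|s|<m_{n+1}\quad\text{and}\quad s|_{m_n}=\sigma|_{m_n}\qquad\text{for all }s\in H_n.$$
Then $G=\bigcup_nH_n\in\mathcal G$, with witness $(\sigma,\{m_n:n\in\nn\})$. Restriction to $G$ is therefore an operator from $X_{\mathcal G}$ to $\ell_1(G)$. It sends each $x_n$ to a vector of norm greater than $\ee$, contradicting the Schur property.

\emph{If $\alpha\notin Q$, then $U_\alpha\notin\mathfrak{wBS}^\xi\cup\mathfrak{DP}$.} Choose $\tau=(\alpha,\beta)\notin B$ and put $u_n=e_{\tau|_n}$. Suppose that some $G\in\mathcal G$, with witness $(\sigma,M)$, contains infinitely many nodes $\tau|_n$. If $M$ is infinite, (i) gives $\tau=\sigma\in B$. If $M$ is finite, (ii) gives an infinite set with all its finite subsets in $\sss_\xi$. Both are impossible.

Since $\mathcal G$ is closed under subsets, the map $x\mapsto(\sum_{s\in G}x(s))_{G\in\mathcal G}$ embeds $X_{\mathcal G}$ isomorphically in $C(\mathcal G)$. By the last paragraph it sends $(u_n)$ to a bounded, pointwise null sequence. Hence $(u_n)$ is weakly null. As $(Uu_n)$ is an $\ell_1^\xi$ spreading model, $U_\alpha\notin\mathfrak{wBS}^\xi$. The corresponding coordinate functionals $u_n^*\in X_{\mathcal H}^*$ satisfy $\|\sum_{n\in F}\pm u_n^*\|\leqslant1$ for $F\in\sss_1$, so they are weakly null. As $u_n^*(Uu_n)=1$, we get $U_\alpha\notin\mathfrak{DP}$.
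\end{proof}

\section{Strong Boundedness}

Like the proof in \cite{BC}, our proof of Theorem \ref{bounded} reduces it to the following theorem of Dodos and Ferenczi \cite{DF}. If an analytic subset of $\SB$ consists of reflexive spaces (resp. spaces with separable dual), then all its members embed isomorphically in one separable reflexive space (resp. one space with separable dual). The reduction in \cite{BC} passes through ordinal indices and quantitative factorization theorems. These can be avoided because the classical interpolation norm is a Borel function of the operator, an idea used in \cite{BF2,DF}.

For $A:X\to Y$ and $y\in Y$, put
$$|y|_A=\Bigl(\sum_{n=1}^\infty\ \inf_{x\in X}\max\{2^{-n}\|x\|,\,2^n\|y-Ax\|\}^2\Bigr)^{1/2}.$$
Then $\Delta_A=\{y:|y|_A<\infty\}$ is the interpolation space of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}. It is a Banach space, continuously included in $Y$, and $A$ maps $X$ boundedly into it. It is reflexive if $A\in\mathfrak W$ \cite{DFJP}, and it is an Asplund space if $A\in\mathfrak D$ \cite{Hei,Ste}.

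\begin{proof}[Proof of Theorem \ref{bounded}]
Let $\mathcal A$ be an analytic subset of $\mathfrak W$ (resp. $\mathfrak D$). For $A\in\mathcal A$, let $Z_A$ be the closure of $A(X)$ in $\Delta_A$. Then $A$ factors through $Z_A$, which is separable and reflexive (resp. has separable dual).

The infima defining $|y|_A$ may be taken over the vectors $d_k(X)$, so $|y|_A$ is Borel in $(A,y)$. A space $Z\in\SB$ is isometric to $Z_A$ if and only if it is the closed span of a sequence $(v_k)$ with $\|\sum a_kv_k\|=|\sum a_kAd_k(X)|_A$ for all rational $a\in c_{00}$. Hence the isometric copies of the spaces $Z_A$, $A\in\mathcal A$, form an analytic subset of $\SB$. By \cite{DF}, they all embed in one separable space $V$ which is reflexive (resp. has separable dual). The identity on $V$ lies in $\mathfrak W$ (resp. $\mathfrak D$), and each $A\in\mathcal A$ factors through a restriction of it.
\end{proof}

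\begin{thebibliography}{99}

\bibitem{AA} D. E. Alspach and S. A. Argyros. Complexity of weakly null sequences. \emph{Dissertationes Math.}, 321, 1992.

\bibitem{ADST} G. Androulakis, P. Dodos, G. Sirotkin, and V. G. Troitsky. Classes of strictly singular operators and their products. \emph{Israel J. Math.}, 169, 2009.

\bibitem{AD} S. A. Argyros and P. Dodos. Genericity and amalgamation of classes of Banach spaces. \emph{Adv. Math.}, 209, 2007.

\bibitem{AMT} S. A. Argyros, S. Mercourakis, and A. Tsarpalias. Convex unconditionality and summability of weakly null sequences. \emph{Israel J. Math.}, 107, 1998.

\bibitem{BC} K. Beanland and R. M. Causey. Genericity and universality for operator ideals. arXiv:1711.09244, 2017. Theorem numbers refer to this version.

\bibitem{BC2} K. Beanland and R. M. Causey. Quantitative factorization of weakly compact, Rosenthal, and $\xi$-Banach-Saks operators. \emph{Math. Scand.}, 123, 2018.

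\bibitem{BD} K. Beanland and P. Dodos. On strictly singular operators between separable Banach spaces. \emph{Mathematika}, 56, 2010.

\bibitem{BF1} K. Beanland and D. Freeman. Ordinal ranks on weakly compact and Rosenthal operators. \emph{Extracta Math.}, 26, 2011.

\bibitem{BF2} K. Beanland and D. Freeman. Uniformly factoring weakly compact operators. \emph{J. Funct. Anal.}, 266, 2014.

\bibitem{Bos} B. Bossard. A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces. \emph{Fund. Math.}, 172, 2002.

\bibitem{Bou} J. Bourgain. On separable Banach spaces, universal for all separable reflexive spaces. \emph{Proc. Amer. Math. Soc.}, 79, 1980.

\bibitem{Bra} B. M. Braga. On the complexity of some classes of Banach spaces and non-universality. \emph{Czechoslovak Math. J.}, 64, 2014.

\bibitem{Cau} R. M. Causey. The complexity of some ordinal determined classes of operators. arXiv:1905.10663, 2019.

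\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson, and A. Pe\l czy\'nski. Factoring weakly compact operators. \emph{J. Funct. Anal.}, 17, 1974.

\bibitem{DF} P. Dodos and V. Ferenczi. Some strongly bounded classes of Banach spaces. \emph{Fund. Math.}, 193, 2007.

\bibitem{Hei} S. Heinrich. Closed operator ideals and interpolation. \emph{J. Funct. Anal.}, 35, 1980.

\bibitem{Kec} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kur} O. Kurka. Tsirelson-like spaces and complexity of classes of Banach spaces. arXiv:1612.09334.

\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski. Absolutely summing operators in $\mathcal L_p$-spaces and their applications. \emph{Studia Math.}, 29, 1968.

\bibitem{LS} J. Lindenstrauss and C. Stegall. Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable. \emph{Studia Math.}, 54, 1975.

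\bibitem{Par} J. R. Partington. On the Banach-Saks property. \emph{Math. Proc. Cambridge Philos. Soc.}, 82, 1977.

\bibitem{Ros} H. P. Rosenthal. A characterization of Banach spaces containing $\ell^1$. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 71, 1974.

\bibitem{Ste} C. Stegall. The Radon-Nikod\'ym property in conjugate Banach spaces. II. \emph{Trans. Amer. Math. Soc.}, 264, 1981.

\end{thebibliography}

\end{document}
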